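\documentclass{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}
\usepackage[capitalize,noabbrev]{cleveref}

\renewcommand{\paragraph}[1]{\medbreak\noindent{\bf #1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\Rect}{\operatorname{Rect}}
\newcommand{\bigO}{\operatorname{O}}
\algtext*{EndIf}\algtext*{EndFor}\algtext*{EndProcedure}

\title{Computing the Rank Invariant with Big Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rank invariant is the basic substitute for the barcode in multiparameter
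persistence. For a bifiltration with $n$ simplices, its encoding as a signed
barcode has at most cubic size, but the known algorithms need quartic time in
the worst case. We compute it in $\bigO(n^3)$ time, and in $\bigO(n^{2d-1})$
time for $d$ parameters, and we show that this is optimal for every $d \geq 2$.
The algorithm reads the effect of a long run of transpositions from a single
column, and it updates only the columns it is about to use. It also yields a
data structure for fibered barcodes with cubic size and construction time,
in place of quintic, whose queries are slower by a polylogarithmic factor.
Finally, we prove the conjecture of Botnan, Oppermann, Oudot, and Scoccola that
minimal rank-exact resolutions have cubic size in two parameters, and we find
their worst-case size for all $d$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Multiparameter persistence studies data filtered by several quantities at once,
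for example, by scale and by density. There is no barcode in this setting, and
its place is usually taken by the \emph{rank invariant}~\cite{CZ09}, which
records the rank of the map in homology between every two comparable grades.
The invariant is used in two forms. The \emph{signed barcode}~\cite{BOO,MP21}
writes it as an integer combination of the rank invariants of simple modules.
The \emph{fibered barcode}~\cite{LW15} collects the ordinary barcodes along all
lines of positive slope.

Both forms are expensive. For a bifiltration with $n$ simplices, Botnan,
Lebovici, and Oudot~\cite{BLO22} tabulate all the ranks in $\bigO(n^4)$ time.
Morozov and Patel~\cite{MP21} observe that the signed barcode is smaller than
this table: its size $C$ is at most cubic, and it can be cubic. Their algorithm
runs in $\bigO(n^3 + Cn)$ time, which is again quartic in the worst case.
For fibered barcodes, Lesnick and Wright~\cite{LW15,LW25} build the augmented
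arrangement, the data structure behind RIVET. It answers queries quickly, but
the bounds on its size and construction time are $\bigO(n^5)$. These are the
best bounds we know. Minimal presentations can now be computed in matrix
multiplication time~\cite{DLM26}, but they can be as large as the complex, so
they do not change the worst case.

A related question concerns size alone. The signed barcode is the alternating
sum of the terms in a \emph{rank-exact resolution}~\cite{BOO}. Botnan,
Oppermann, Oudot, and Scoccola~\cite{BOOS24} prove a stability theorem for these
resolutions and show that the minimal one has polynomial size. They conjecture
that in two parameters its size is cubic~\cite[Conjecture 5.30]{BOOS24}; see
also the survey~\cite{BBS26}. The bound on signed barcodes does not imply the
conjecture, because terms can cancel in the alternating sum.

\paragraph{Approach.}
As in the earlier algorithms, we cut the problem into one-parameter problems,
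which we call slices. There are about $n^2$ of them for a bifiltration.
Neighboring slices differ by one simplex that moves a long way in the
filtration. The vineyard algorithm~\cite{CEM06} simulates such a move with
$\bigO(n)$ transpositions, in $\bigO(n)$ time each. This is the source of the
quartic bound.

Our starting point is an idea of Nigmetov and Morozov~\cite{NM22}, who
introduced it to speed up topological optimization. They follow one persistence
pair during a long move and show that the transpositions need not be performed.
The simplices that matter form a \emph{critical set}, which can be read in linear
time from one row or column of the matrices produced by the reduction, so the
move becomes a single ``big step.'' We use this principle for all pairs at once:
the new pairing is determined by the coordinates of the one vector that moves.

The difficulty is to have those coordinates ready for the next step, since
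restoring the matrices takes quadratic time. We never restore them. A big step
can be applied to any one vector in linear time, and a $k \times k$ block of
slices involves only $\bigO(k)$ vectors. So we visit the slices recursively and
carry along only the vectors that the current block needs.

\paragraph{}%
The paper makes four {\bf contributions}, valid over every field and summarized
in \cref{tbl:summary}:
\begin{enumerate}
\item We compute the signed barcode of a $d$-parameter filtration in
  $\bigO(n^{2d-1})$ time (\cref{thm:signed}).
\item In the same time we build a data structure that returns any rank in
  $\bigO(\log n)$ time. For $d=2$, it returns the barcode along a generic line
  in $\bigO(\log^2 n)$ time per bar (\cref{thm:rank-query,thm:line-query}).
\item We prove that minimal rank-exact resolutions have size
  $\bigO(n^{2d-1})$. The case $d=2$ is the conjecture above
  (\cref{thm:resolution}).
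\item We construct filtrations whose signed barcodes have size
  $\Omega(n^{2d-1})$, so the first and third results are optimal for every
  $d \geq 2$ (\cref{thm:lower}).
\end{enumerate}

\begin{table}[ht]
\centering
\caption{Worst-case bounds; $q$ is the number of bars returned by a query.}
\label{tbl:summary}
\begin{tabular}{lcc}
\toprule
 & Earlier & This paper \\
\midrule
Signed barcode, $d=2$ & $\bigO(n^4)$ \cite{BLO22,MP21} & $\Theta(n^3)$ \\
Signed barcode, any $d$ & $\bigO(n^{2d})$, via \cite{CEM06} & $\Theta(n^{2d-1})$ \\
Fibered barcodes, $d=2$: size and construction & $\bigO(n^5)$ \cite{LW15,LW25} & $\bigO(n^3)$ \\
Fibered barcodes, $d=2$: generic query & $\bigO(\log n + q)$ \cite{LW15,LW25} & $\bigO((1+q)\log^2 n)$ \\
Size of the minimal rank-exact resolution & polynomial \cite{BOOS24} & $\Theta(n^{2d-1})$ \\
\bottomrule
\end{tabular}
\end{table}

\section{Background}
\label{sec:background}

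We fix a field $\FF$ and the number of parameters $d \geq 2$; hidden constants
depend on $d$. Field operations take unit time, and so do the operations on real
numbers in \cref{sec:lines}. Grades are ordered coordinatewise, and $g \vee h$
is their coordinatewise maximum. We write $\bar\RR = \RR \cup \{\infty\}$ and
$\top = (\infty,\ldots,\infty)$.

\paragraph{Rank invariant.}
The input is a piece $C_{p+1} \to C_p \to C_{p-1}$ of a chain complex, with $n$
basis elements in total, called \emph{cells}. Every cell has a grade in $\RR^d$,
and its boundary involves only cells of smaller or equal grade. This covers a
simplicial complex in which each simplex enters at a single grade. It also
covers a presentation with $n$ generators and relations, by taking $C_{p-1}=0$.

Let $A_a$ be the span of the $p$-cells of grade at most $a$, and let
$Z_a \subseteq A_a$ be the subspace of cycles. Let $B_b$ be the span of the
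boundaries of the $(p+1)$-cells of grade at most $b$. The spaces $M_a = Z_a/B_a$
form a persistence module $M$. Its rank invariant, $\rk M(a,b)$, is the rank of
$M_a \to M_b$ for $a \leq b$. Since boundaries are cycles,
\begin{equation}
\label{eq:rank}
\rk M(a,b) = \dim Z_a - I(a,b), \qquad\text{where}\quad
I(a,b) = \dim (A_a \cap B_b).
\end{equation}
The function $I$ is defined for all $a$ and $b$, comparable or not.

\paragraph{Signed barcodes.}
Let $g \in \RR^d$ and $h \in \bar\RR^d$, with $g \leq h$. The \emph{hook}
$H_{g,h}$ is the module equal to $\FF$ on $\{c \mid c \geq g,\ c \not\geq h\}$,
with identity maps there, and zero elsewhere. If some $h_i = \infty$, then
$H_{g,h} = H_{g,\top}$ is free. The \emph{rectangle} $\Rect_{g,h}$ is defined in
the same way from the set $\prod_i [g_i,h_i)$. Writing $[\cdot]$ for an
indicator, we have, for $a \leq b$,
\begin{equation}
\label{eq:hook}
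\rk H_{g,h}(a,b) = [g \leq a] - [g \leq a]\,[h \leq b],
\qquad
\rk \Rect_{g,h}(a,b) = [g \leq a] \prod_i\, [b_i < h_i].
\end{equation}
The rank invariant of $M$ is a unique integer combination of the rank invariants
of non-zero hooks, and also of non-zero rectangles~\cite{BOO}. We call either
combination the \emph{signed barcode}; its \emph{size} is the number of non-zero
coefficients. The version with hooks is the off-diagonal part of the generalized
persistence diagram of~\cite{MP21}. Inclusion--exclusion converts hooks into
rectangles:
\begin{equation}
\label{eq:convert}
\rk H_{g,h} = \sum_{\emptyset \neq S \subseteq \{1,\ldots,d\}}
(-1)^{|S|+1} \rk \Rect_{g,h_S},
\end{equation}
where $h_S$ agrees with $h$ on $S$ and is infinite elsewhere.

\paragraph{Rank-exact resolutions.}
Consider an exact sequence $\cdots \to L_1 \to L_0 \to M \to 0$ in which every
$L_i$ is a finite direct sum of hooks. It is a \emph{rank-exact resolution} if,
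for all $c \leq c'$, the kernels of the structure maps from $c$ to $c'$ also
form an exact sequence. Its size is the total number of hooks. Every finitely
presented module has a minimal rank-exact resolution, which is a direct summand
of any other, and $\rk M = \sum_i (-1)^i \rk L_i$~\cite{BOO,BOOS24}.

\paragraph{Matrix reduction.}
Every matrix $D$ has a decomposition $R = DV$, with $V$ invertible and
upper-triangular, in which the non-zero columns of $R$ have their lowest
non-zero entries in distinct rows. Each prefix of the columns spans the same
space in $D$ and in $R$. If $D$ has $\bigO(k)$ rows and columns, then $R$ can be
found in $\bigO(k^\omega)$ time~\cite{DPS17,MS25}, the time to multiply or invert
matrices of that size. We need only $\omega < 3$, so we fix Strassen's exponent,
$\omega = \log_2 7$~\cite{Str69}.

\section{Signed Barcodes}
\label{sec:signed}

By \cref{eq:rank}, the main task is to compute the function $I$. It is defined by
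two lists of graded vectors in $C_p = \FF^m$. The $A$-list consists of the
$p$-cells, and the $B$-list of the boundaries of the $(p+1)$-cells.

We pad both lists with zero vectors, of arbitrary grades, to a common length $N$,
where $n \leq N \leq 2n$ and $N+1$ is a power of two. In each list and each
coordinate, we replace the grades by their positions $1,\ldots,N$ in sorted
order, breaking ties arbitrarily. This loses nothing: to evaluate $A_a$ at a real
grade, replace each $a_i$ by the number of vectors in the $A$-list whose $i$-th
coordinate is at most $a_i$, and similarly for $B_b$.

\subsection{Slices and Frames}
\label{sec:frames}

Split the grades as $a = (s,a')$ and $b = (t,b')$, and let
$c = (a',b') \in \{0,\ldots,N\}^{2d-2}$. We call the first coordinate of a vector
its \emph{time}. A vector of the $A$-list is \emph{present} at $c$ if its other
coordinates are at most $a'$; for the $B$-list we use $b'$. We also append to each
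list the unit vectors of $\FF^m$, at times $N+1,\ldots,N+m$, and declare them
always present.

The \emph{slice} at $c$ is the pair of flags $(A_s)$ and $(B_t)$, where $A_s$ is
spanned by the present vectors of the $A$-list with time at most $s$, and $B_t$
is defined likewise. Each flag grows from $0$ to $\FF^m$, by at most one
dimension at a time.

\begin{definition}
A \emph{frame} of two flags is a basis $e_1,\ldots,e_m$ of $\FF^m$, with
\emph{labels} $(\alpha_i,\beta_i)$, such that for all $s$ and $t$,
\[
A_s = \Span\{e_i \mid \alpha_i \leq s\}
\qquad\text{and}\qquad
B_t = \Span\{e_i \mid \beta_i \leq t\}.
\]
\end{definition}

In a slice, the $\alpha_i$ are distinct, and so are the $\beta_i$. For
$s,t \leq N$,
\begin{equation}
\label{eq:count}
I((s,a'),(t,b')) = \dim (A_s \cap B_t)
= \#\{ i \mid \alpha_i \leq s,\ \beta_i \leq t \}.
\end{equation}
The second equality holds for all $s$ and $t$, so the set of labels depends only
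on the flags. It is the persistence pairing of the slice.

The algorithm never stores the vectors $e_i$. It stores their labels and the
coordinates of some other vectors in this basis. All our changes of basis are
\emph{triangular}: $e_i$ is replaced by a non-zero multiple of itself plus a
combination of the $e_l$ with $\alpha_l < \alpha_i$. Such a change preserves the
condition on the flag $(A_s)$. We describe how to insert vectors into $(B_t)$;
to insert them into $(A_s)$, exchange the roles of the two flags.

\subsection{Insert One Vector}
\label{sec:one}

Suppose a vector $w = \sum_i w_i e_i$ of the $B$-list becomes present. Its time
$t_0$ differs from all the $\beta_i$. The new flag is $B'_t = B_t$ for $t < t_0$,
and $B'_t = B_t + \Span\{w\}$ for $t \geq t_0$. Let
\[
S = \{ i \mid w_i \neq 0,\ \beta_i > t_0 \}.
\]
If $S$ is empty, then $w \in B_{t_0}$ and nothing changes.

\begin{definition}
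An index $i \in S$ is \emph{critical} if no $l \in S$ has both
$\alpha_l > \alpha_i$ and $\beta_l > \beta_i$.
\end{definition}

List the critical indices as $i_1,\ldots,i_r$ by increasing $\beta$, and set
$t_j = \beta_{i_j}$. The values $\alpha_{i_j}$ decrease, and $t_r$ is the largest
$\beta_i$ in $S$. The critical indices are the pairs that change, and each of them
moves to the time of its predecessor. Versions of this cascade appear in the move
operations of Busaryev, Dey, and Wang~\cite{BDW10} and in the diamond principles
of Maria and Oudot~\cite{MO15}. What we need is its cost per vector.

\begin{lemma}[Big step]
\label{lem:one}
We get a frame of $(A_s)$ and $(B'_t)$ by replacing each $e_{i_j}$ with
\[
e'_{i_j} = \sum_{i \in S,\ \beta_i > t_{j-1}} w_i e_i,
\qquad\text{labeled } (\alpha_{i_j}, t_{j-1}),
\]
and keeping the other vectors and labels. The new labels can be computed in
$\bigO(N)$ time, and so can the new coordinates of any given vector.
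\end{lemma}
\begin{proof}
Among the indices in the sum, the one with the largest $\alpha$ is critical.
Since $\alpha$ decreases along the critical indices, it is $i_j$. So the change of
basis is triangular.

The difference $w - e'_{i_j}$ lies in $B_{t_{j-1}}$, and hence
$e'_{i_j} \in B'_{t_{j-1}}$. It follows that every basis vector whose new second
label is at most $t$ lies in $B'_t$. It remains to count these vectors. The set of
second labels gains $t_0$ and loses $t_r$. For $t_0 \leq t < t_r$, there are
$\dim B_t + 1 \geq \dim B'_t$ of them. For all other $t$, there are $\dim B_t$ of
them, and $B'_t = B_t$ because $w \in B_{t_r}$. So they span $B'_t$ in both cases.

One scan of $S$ by decreasing $\beta$ finds the critical indices. To convert a
vector $x = \sum_i x_i e_i$, let
$S_j = \{ i \in S \mid t_{j-1} < \beta_i \leq t_j \}$. Then
$\sum_{i \in S_j} w_i e_i = e'_{i_j} - e'_{i_{j+1}}$, where $e'_{i_{r+1}} = 0$.
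Setting $\lambda_j = x_{i_j}/w_{i_j}$ and $\lambda_0 = 0$, we obtain
\[
x'_{i_j} = \lambda_j - \lambda_{j-1}, \qquad
x'_i = x_i - \lambda_j w_i \ \text{ for } i \in S_j \setminus \{i_j\}, \qquad
x'_i = x_i \ \text{ for } i \notin S. \qedhere
\]
\end{proof}

\subsection{Insert Many Vectors}
\label{sec:many}

With \cref{lem:one}, inserting $k$ vectors while converting $k$ others takes
$\bigO(Nk^2)$ time. This is enough for $d \geq 3$, but it loses a logarithmic
factor for $d=2$. To save it, we move the $k$ vectors together, past $k$
positions at a time. Reordering a contiguous set of columns affects only their
own pairs~\cite{CEM06,NM22}, so each such step is a reduction of a small matrix.
Block sweeps of this kind are familiar from computations with quasiseparable
matrices~\cite{PS18}.

\begin{lemma}
\label{lem:many}
Let $k = \bigO(N)$. Suppose we are given the labels of a frame and the coordinates
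of at most $k$ vectors. In $\bigO(Nk^{\omega-1})$ time, we can insert any subset of
these vectors into the second flag, at distinct unused times, and return the
labels of a new frame together with the new coordinates of all the given vectors.
\end{lemma}
\begin{proof}
Let $(B'_t)$ be the new flag. Cut the times $1,\ldots,N+m$ into $\bigO(N/k)$
intervals of length at most $k$, and process them from last to first, using only
triangular changes of basis. When we reach the interval $(t^-,t^+]$, the current
basis consists of three kinds of vectors:
\begin{itemize}
\item \emph{old} vectors, namely the original $e_i$ with $\beta_i \leq t^+$;
\item at most $k$ \emph{carried} vectors, which together with the old ones span
  $B'_{t^+}$;
\item \emph{finished} vectors, with second labels greater than $t^+$, such that
  for every $t > t^+$, those with label at most $t$ span a complement of
  $B'_{t^+}$ in $B'_t$.
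\end{itemize}
At the start, $t^+ = N+m$ and all the vectors are old.

Let $E$ be the span of the carried vectors and of the old vectors with
$\beta_i \in (t^-,t^+]$. Then $B'_{t^+} = B_{t^-} \oplus E$ and $\dim E \leq 2k$.
Let $\pi$ be the projection onto $E$, which discards the other coordinates. Form a
matrix $D$ whose rows are the basis vectors of $E$, ordered by $\alpha$. Its
columns come in two groups. The first holds $\pi(w)$ for the inserted vectors $w$
with time at most $t^-$. The second holds, in order of time, the old vectors with
$\beta_i \in (t^-,t^+]$ and the $\pi(w)$ for the inserted vectors with time in
$(t^-,t^+]$. There are at most $2k$ columns.

For $t^- \leq t \leq t^+$, we have $B_{t^-} \subseteq B'_t \subseteq B'_{t^+}$, and
therefore
\begin{equation}
\label{eq:split}
B'_t = B_{t^-} \oplus \pi(B'_t).
\end{equation}
The space $\pi(B'_t)$ is spanned by a prefix of the columns of $D$: the first
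group, and the columns of the second group up to time $t$. In particular, the
columns span $E$.

Compute a reduction $R = DV$. The non-zero columns of $R$ form a basis of $E$, and
each row contains the lowest entry of exactly one of them. Replace each basis
vector of $E$ by the column whose lowest entry is in its row. This change is
triangular. The columns from the first group become the carried vectors. Those
from the second group become finished, and are labeled by their times. Since the
reduction preserves the spans of prefixes, \cref{eq:split} gives the invariant
for the next interval. After the last step, $B'_0 = 0$, so all the vectors are
finished and form a frame.

In each step, only the $E$-coordinates of the given vectors change. They are
multiplied by the inverse of the square matrix formed by the non-zero columns of
$R$. So a step takes $\bigO(k^\omega)$ time, and the total is
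$\bigO(Nk^{\omega-1})$.
\end{proof}

\subsection{Visit All Slices}
\label{sec:all}

We halve the cube $\{0,\ldots,N\}^{2d-2}$ recursively in all directions. A vector
is \emph{pending} for a box if it is absent at the lowest corner of the box and
present at the highest. \cref{alg:visit} keeps a frame of the slice at the lowest
corner and the coordinates of the pending vectors. Discarding what a subproblem
cannot use is a standard device in offline dynamic algorithms; see, for example,
Eppstein~\cite{Epp94}.

\begin{algorithm}[ht]
\caption{Computing the labels of all slices.}
\label{alg:visit}
\begin{algorithmic}[1]
\Procedure{Visit}{box $Q$, labels at its lowest corner, coordinates of its pending vectors}
  \If{$Q$ is a single point $c$}
    \State report the labels of the slice at $c$
  \Else
    \For{each of the $2^{2d-2}$ children $Q'$ of $Q$}
      \State copy the labels and the coordinates
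      \State insert the pending vectors present at the lowest corner of $Q'$,
             one list at a time (\cref{lem:many})
      \State discard the vectors that are not pending for $Q'$
      \State \Call{Visit}{$Q'$, new labels, new coordinates}
    \EndFor
  \EndIf
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:slices}
\cref{alg:visit} reports the labels of all slices in $\bigO(n^{2d-1})$ time. It
uses $\bigO(n^2)$ space besides the output.
\end{theorem}
\begin{proof}
At $c=0$, only the appended unit vectors are present. They form a frame, with
labels $(N+i,N+i)$, and the input gives the coordinates of all the other vectors
in it. This starts the recursion.

Presence is monotone in $c$. So every vector that appears between the lowest
corners of $Q$ and $Q'$ is pending for $Q$, and so is every vector pending for
$Q'$. Correctness follows by induction from \cref{lem:many}.

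Suppose $Q$ has side $k$. For every pending vector, one of the $2d-2$ directions
contains its coordinate within the range of $Q$. The coordinates in each direction
are distinct, so at most $(2d-2)k$ vectors are pending. The box therefore needs
$\bigO(Nk)$ space and, apart from the recursive calls, $\bigO(Nk^{\omega-1})$ time.
There are $((N+1)/k)^{2d-2}$ boxes of side $k$, so the total time is
\[
\sum_{k = 1,2,4,\ldots} \bigO\!\left( N^{2d-1} k^{\omega - 1 - (2d-2)} \right)
= \bigO(N^{2d-1}),
\]
because $\omega - 1 < 2 \leq 2d-2$. We store one box of each side at a time, which
takes $\bigO(N^2)$ space.
\end{proof}

\begin{remark*}
With \cref{lem:one} in place of \cref{lem:many}, the same sum has $\omega = 3$.
This elementary version takes $\bigO(n^3 \log n)$ time for $d=2$, and
$\bigO(n^{2d-1})$ time for $d \geq 3$.
\end{remark*}

\subsection{Assemble the Barcode}
\label{sec:assemble}

For $s,t \leq N$, let $\mu_c(s,t)$ be $1$ if $(s,t)$ is a label of the slice at
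$c = (a',b')$, and $0$ otherwise. Set $\mu_c = 0$ if $c$ has a negative entry.
Taking differences between neighboring slices, as in~\cite{MP21}, define
\[
\nu((s,a'),(t,b')) = \sum_{\eps \in \{0,1\}^{2d-2}} (-1)^{|\eps|}\, \mu_{c-\eps}(s,t).
\]
By \cref{eq:count} and telescoping,
\begin{equation}
\label{eq:nu}
I(a,b) = \sum_{g \leq a,\ h \leq b} \nu(g,h).
\end{equation}

\begin{theorem}
\label{thm:signed}
The signed barcode of $M$, by hooks or by rectangles, can be computed in
$\bigO(n^{2d-1})$ time.
\end{theorem}
\begin{proof}
Each of the $\bigO(n^{2d-1})$ labels contributes to at most $4^{d-1}$ values of
$\nu$. If $c$ has a zero entry, then one of the flags is zero up to time $N$, and
$\mu_c = 0$. So $\nu$ is supported on the positions $1,\ldots,N$. We replace these
positions by the real values they stand for, and \cref{eq:nu} then holds for all
real $a$ and $b$.

Run the same algorithm on $C_p \to C_{p-1}$ to get a function $\nu'$. Taking the
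first argument in \cref{eq:nu} large gives
$\dim \partial A_a = \sum_g \sum_{h \leq a} \nu'(g,h)$. Hence
$\dim Z_a = \sum_{h \leq a} \zeta(h)$, where $\zeta(h)$ is the number of $p$-cells
of grade $h$ minus $\sum_g \nu'(g,h)$.

If $g \leq a \leq b$, then $h \leq b$ is equivalent to $g \vee h \leq b$. So
\cref{eq:rank,eq:hook,eq:nu} give
\[
\rk M = \sum_{g,h} \nu(g,h) \rk H_{g,\,g \vee h}
 + \sum_g \Big( \zeta(g) - \sum_h \nu(g,h) \Big) \rk H_{g,\top}.
\]
We drop the zero hooks and collect equal terms. Each coordinate takes $\bigO(n)$
values, so radix sort does this in time linear in the number of terms.
\Cref{eq:convert} and a second radix sort give the rectangles.
\end{proof}

\section{Queries}
\label{sec:queries}

The coordinates of the cells define a grid in $\RR^d$, and $M$ is constant on its
half-open boxes. We show that the labels of the slices can stand in for the full
table of ranks on this grid.

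\subsection{Ranks}

By \cref{eq:count}, evaluating $I$ amounts to counting labels in a quadrant.
Chazelle's data structure~\cite{Cha88} answers such queries on $N$ points in
$\bigO(\log N)$ time; it has size $\bigO(N)$ and is built in $\bigO(N \log N)$
time. \cref{lem:one} lets us build it for only some of the slices.

\begin{theorem}
\label{thm:rank-query}
In $\bigO(n^{2d-1})$ time and space, we can build a data structure that returns
$\rk M(a,b)$, for any $a \leq b$, in $\bigO(\log n)$ time.
\end{theorem}
\begin{proof}
We tabulate $\dim Z_a$ on the grid by prefix sums of $\zeta$, in $\bigO(n^d)$ time.
We build Chazelle's structure for the slices whose last coordinate is a multiple of
$\lceil \log_2 (N+1) \rceil$. This takes $\bigO(n^{2d-1})$ time.

Increasing the last coordinate of $c$ by one inserts at most one vector into the
second flag. By \cref{lem:one}, the labels that change go from
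$(\alpha_{i_j},t_j)$ to $(\alpha_{i_j},t_{j-1})$. The intervals $[t_{j-1},t_j)$ are
disjoint. So the count in \cref{eq:count} grows by $[\theta(t) \leq s]$, where
$\theta(t) = \alpha_{i_j}$ on $[t_{j-1},t_j)$, and $\theta(t) = \infty$ elsewhere.
For each slice we compute the array $\theta$ in $\bigO(N)$ time, by comparing its
labels with those of the preceding slice.

A query locates $a$ and $b$ by binary search, asks the nearest preceding counting
structure, and adds $\bigO(\log n)$ corrections from the arrays $\theta$.
\end{proof}

\subsection{Fibered Barcodes}
\label{sec:lines}

Let $\ell$ be a monotone path in $\RR^d$. The number of bars along $\ell$ that are
born at $s$ and are alive at $t \geq s$ is
\begin{equation}
\label{eq:alive}
\rk M(\ell(s),\ell(t)) - \rk M(\ell(s^-),\ell(t)),
\end{equation}
where $\ell(s^-)$ lies in the box visited just before $\ell(s)$. This number does
not increase with $t$, so binary search finds each of its drops with
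$\bigO(\log n)$ rank queries. Recovering bars by bisection on ranks goes back to
Chen and Kerber~\cite{CK13}. Given the list of the $\bigO(n)$ boxes that $\ell$
visits, we can test each box for a birth, and so obtain a barcode with $q$ bars in
$\bigO(n \log n + q \log^2 n)$ time. This applies to every line, for every $d$.

For lines in the plane we can also avoid the scan. Births occur on a linear number
of segments, which are closely related to the birth curves of~\cite{BOST25}. Call a
line \emph{generic} if it has positive slope and misses the vertices of the grid.

\begin{theorem}
\label{thm:line-query}
Let $d=2$. In $\bigO(n^3)$ time and space, we can build a data structure that
returns the barcode along any generic line in $\bigO((1+q)\log^2 n)$ time, where
$q$ is the number of bars.
\end{theorem}
\begin{proof}
Consider the vertical grid line at $x$, and let $x^-$ be slightly smaller than $x$.
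Let $\pi_x$ be the projection of $C_p$ onto the span of the $n_x$ cells of $C_p$ whose
first coordinate is $x$. Its kernel on $Z_{(x,y)}$ is $Z_{(x^-,y)}$. Hence
\[
\operatorname{coker}\big( M_{(x^-,y)} \to M_{(x,y)} \big)
\cong \pi_x Z_{(x,y)} \,/\, \pi_x B_{(x,y)}.
\]
Both spaces on the right grow with $y$ and have dimension at most $n_x$. So the
heights $y$ at which the cokernel is non-zero form $\bigO(n_x)$ intervals. The same
holds for the horizontal grid lines. In total we get $\bigO(n)$ segments and rays,
with endpoints at grid vertices, and we find them with $\bigO(n^2)$ rank queries.
Bars along a generic line are born exactly where it crosses one of them, so there
are at most $q$ crossings.

Which segments a line crosses depends only on the side on which it passes each
endpoint. This is constant on each of the $\bigO(n^2)$ faces of the arrangement of
lines dual to the endpoints. We store the list of crossed segments for every face,
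in $\bigO(n^3)$ time and space, and prepare the arrangement for point
location in $\bigO(\log n)$ time~\cite{EGS86}.

A query locates its face and reads off the births. For each birth it finds the
drops of \cref{eq:alive}. A drop is located by two binary searches, one over the
vertical grid lines and one over the horizontal ones. By \cref{thm:rank-query},
this takes $\bigO(\log^2 n)$ time per bar.
\end{proof}

\section{Size}
\label{sec:size}

\subsection{Rank-exact Resolutions}
\label{sec:resolutions}

A frame says more than \cref{eq:count}. It shows that the spaces $A_s \cap B_t$
form a free module in the two parameters $s$ and $t$, with one generator at each
label. We use this to bound a free resolution of all the spaces $A_a \cap B_b$,
and then turn that resolution into a rank-exact one. The link between hooks and
Koszul complexes over pairs of grades is due to Chach\'olski et al.~\cite{CGRST},
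and the module of these intersections was studied by Patel and Skraba~\cite{PS26}.

Let $M_c = A_c/B_c$ be presented by $n_0$ generators and $n_1$ relations. Extend
the definition of $B_b$ to $b \in \bar\RR^d$, except that we set
$B_\top = \FF^{n_0}$. The spaces
\[
X(a,b) = A_a \cap B_b
\]
and their inclusions form a module with $2d$ parameters. It is determined by a
grid with at most $n_0$ values on each $a$-axis, and at most $n_1+1$ values on each
$b$-axis.

\begin{lemma}
\label{lem:free}
The module $X$ has a free resolution with at most
$4^{d-1} n_0^{d} (n_1+1)^{d-1}$ generators in total.
\end{lemma}
\begin{proof}
Index the grid by non-negative integers, so that $X$ becomes a finitely generated
multigraded module over a polynomial ring in $2d$ variables. In its minimal free
resolution, the number of generators of a given grade is the total dimension of the
homology of the Koszul complex at that grade~\cite[Chapter 1]{MS05}. This homology
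vanishes beyond the grid, where some variable acts as an isomorphism.

Write a grade as $(s,t,c)$, as in \cref{sec:frames}. Any two finite chains of
subspaces have a frame: refine them to complete flags and apply \cref{lem:one}
repeatedly. So, for fixed $c$, the module $X(\cdot,\cdot,c)$ is free of rank at
most $n_0$. Let $\mu_c(s,t)$ count its generators of grade $(s,t)$. Its Koszul
complex in two variables, at $(s,t)$, has homology of total dimension $\mu_c(s,t)$.

The full Koszul complex at $(s,t,c)$ is filtered by the number of the remaining
$2d-2$ directions in use. The quotients of this filtration are direct sums of the
two-variable Koszul complexes of $X(\cdot,\cdot,c-\eps)$, one for each
$\eps \in \{0,1\}^{2d-2}$. So its homology has total dimension at most
$\sum_\eps \mu_{c-\eps}(s,t)$. The sum over $(s,t)$ is at most $4^{d-1} n_0$, and
there are at most $n_0^{d-1}(n_1+1)^{d-1}$ values of $c$.
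\end{proof}

\begin{theorem}
\label{thm:resolution}
If $M$ has a presentation with $n_0$ generators and $n_1$ relations, then its
minimal rank-exact resolution has size at most $4^{d-1} n_0^{d} (n_1+1)^{d-1}$.
\end{theorem}
\begin{proof}
Let $Y_\bullet \to X$ be the resolution from \cref{lem:free}, extended from the
grid to $\RR^d \times \bar\RR^d$ by rounding down, and write $Y_{-1} = X$. All
structure maps of every $Y_i$ are injective, so we treat them as inclusions. For
$c \in \RR^d$, define
\[
L_i(c) = Y_i(c,\top) \,/\, Y_i(c,c).
\]
Then $L_{-1}(c) = A_c/B_c = M_c$. For $i \geq 0$, a free summand of $Y_i$ generated
at $(g,h)$ contributes to the numerator when $c \geq g$, and to the denominator when
$c \geq g \vee h$. So it contributes the hook $H_{g,\,g \vee h}$, which may be zero.
The complex $L_\bullet(c)$ is the quotient of an exact complex by an exact
subcomplex, and therefore it is exact.

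Now let $c \leq c'$. Inside $Y_i(c',\top)$ we have
\[
Y_i(c,\top) \cap Y_i(c',c') = Y_i(c,c').
\]
For $i \geq 0$, both sides are spanned by the generators with $g \leq c$ and
$h \leq c'$. For $i = -1$, both sides equal $A_c \cap B_{c'}$. It follows that the
kernel of $L_i(c) \to L_i(c')$ is $Y_i(c,c')/Y_i(c,c)$. These kernels again form a
quotient of exact complexes, so they are exact. Thus $L_\bullet$ is a rank-exact
resolution of $M$, with at most one hook for each generator of $Y_\bullet$. The
minimal resolution is no larger.
\end{proof}

For $d=2$ the bound is $4n_0^2(n_1+1)$. In a minimal presentation, $n_0$ and $n_1$
are the first two total Betti numbers of $M$, so this proves the conjecture
of~\cite{BOOS24}.

\subsection{Lower Bound}
\label{sec:lower}

Cubic examples for $d=2$ appear in~\cite{MP21}. To handle every $d$ with a linear
number of simplices, we use a sparse matrix with no short linear dependencies, as
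in the theory of expander codes~\cite{SS96}.

\begin{lemma}
\label{lem:expander}
There is a constant $0 < \delta < 1/2$ such that, for every even $N$, some matrix
with $N/2$ rows, $N$ columns, and entries in $\{0,1\}$ has at most eight ones per
column, and any $\delta N$ or fewer of its columns are independent over every field.
\end{lemma}
\begin{proof}
For each column, choose eight rows independently and uniformly at random, and put
ones in them. If $j$ given columns hit at most $4j$ rows, then at least $4j$ of the
choices repeat an earlier one. This has probability at most
$2^{8j}(16j/N)^{4j}$. Summing over all sets of $j \leq \delta N$ columns gives at
most $\sum_{j \geq 1} (2^{24} e\, \delta^3)^j$, which is less than $1$ for small
$\delta$. So, for some outcome, every such set hits more than $4j$ rows, and hence
hits some row exactly once. No such set can be the support of a dependency.
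\end{proof}

\begin{theorem}
\label{thm:lower}
For every $d \geq 2$ and every field, there are $d$-parameter filtrations of
$2$-dimensional simplicial complexes with $n$ simplices whose first homology has
signed barcodes of size $\Omega(n^{2d-1})$, by hooks and by rectangles. The same
bound holds for the size of its minimal rank-exact resolution.
\end{theorem}
\begin{proof}
Let $L$ be large, and take the matrix of \cref{lem:expander} with $N = 2dL$.
Arrange its columns uniformly at random into $2d$ sequences of length $L$. For
$j \in \{0,\ldots,L\}^{2d}$, let $S(j)$ consist of the first $j_i$ columns of the
$i$-th sequence, for all $i$. Let $\eta(j) = |S(j)| - \operatorname{rank} S(j)$ be
its nullity. For a function $f$ on this grid and $j \in \{1,\ldots,L\}^{2d}$, write
\[
\Delta f(j) = \sum_{\eps \in \{0,1\}^{2d}} (-1)^{|\eps|} f(j-\eps).
\]
We first show that, for some arrangement, $\Delta\eta$ has $\Omega(L^{2d-1})$
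non-zero values.

Suppose that $\eta(j) = 1$ and that the unique dependency in $S(j)$ involves the
last column taken from each sequence. Then $\eta(j-\eps) = 0$ for all
$\eps \neq 0$, and so $\Delta\eta(j) = 1$. The set $S(j)$ is a uniformly random set
of $J = \sum_i j_i$ columns. Let $p_J$ be the probability that it has nullity one.
Given this set, the $2d$ last columns are a uniformly random subset of it, and the
dependency involves more than $\delta N$ columns. So, for large $L$, we have
$\Delta\eta(j) = 1$ with probability at least $(\delta/2)^{2d} p_J$.

If we add the columns one at a time in random order, the nullity grows by at most
one per step. It is zero for $J \leq \delta N$ and positive for $J = N/2+1$.
Therefore,
\[
\sum_{\delta N < J \leq N/2+1} p_J \geq 1.
\]
Each $J$ in this range is the sum of $\Omega(L^{2d-1})$ vectors $j$: choose the first
$2d-1$ entries within $\delta L/(4d)$ of $J/(2d)$, and the last entry then lies in
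$\{1,\ldots,L\}$. So the expected number of non-zero values of $\Delta\eta$ is
$\Omega(L^{2d-1})$. Fix an arrangement that achieves this bound.

Next we define a presentation. Let $u_1,\ldots,u_d$ be the unit vectors of $\RR^d$,
and let $z = (L+1,\ldots,L+1)$. Introduce one generator of grade $z$ for each row of
the matrix, so that columns are combinations of these generators. For $i \leq d$,
the $l$-th column of sequence $i$ gives a new generator of grade $l u_i$, and a
relation of grade $z$ that equates the two. The $l$-th column of sequence $d+i$
gives a relation of grade $z + l u_i$ that sets it to zero. For
$a,b \in \{0,\ldots,L\}^d$, the presented module satisfies
\[
\rk M(a, z+b) = \operatorname{rank} S(a,b) - \operatorname{rank} S(0,b).
\]
The operator $\Delta$ annihilates the second term, and also the linear function
$|S(a,b)|$. So it maps this function of $(a,b)$ to $-\Delta\eta$.

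By \cref{eq:hook}, the rank invariant of a rectangle, restricted to the same grid, is
a product of $2d$ step functions, one in each variable. The same is true for a hook,
up to sign and a term independent of $b$. In both cases, applying $\Delta$ leaves at most one
non-zero value. Hence any expression of $\rk M$ by hooks or by rectangles has
$\Omega(L^{2d-1})$ terms. This includes the alternating sum of a rank-exact
resolution.

Finally, realize the presentation as a wedge of triangulated circles, one per
generator, with a disk attached along each relation. Each relation involves at most
nine generators, so its disk can be triangulated, as a collar and a cone, with
$\bigO(1)$ new simplices. Give the base vertex grade $0$, and give the new simplices
of each circle or disk the grade of its generator or relation. The filtration has
$\bigO(L)$ simplices, and its first homology is $M$.
\end{proof}

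\section{Conclusion}
\label{sec:conclusion}

Big steps remove the gap between the size of the signed barcode and the time to
compute it: both are $\Theta(n^{2d-1})$ in the worst case. The same slices give a
cubic data structure for fibered barcodes and determine the worst-case size of
rank-exact resolutions. Several questions remain.

\paragraph{Output sensitivity.}
Our algorithm spends linear time on every slice, even if the signed barcode is
small. We do not know whether a bifiltration with a signed barcode of size $C$ can be
processed in about $n^\omega + C$ time. This would require recognizing boxes that
contribute nothing, without visiting their slices.

\paragraph{Betti tables.}
\cref{thm:resolution} bounds the minimal rank-exact resolution but does not compute
it. It is natural to ask whether \cref{alg:visit} can also evaluate the required
Koszul complexes, and so list the hooks in each degree within the same time.

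\paragraph{Queries.}
The augmented arrangement answers a query faster than our structure, by up to a
factor of $\log^2 n$. Also, \cref{thm:lower} applies to signed barcodes and not to
data structures, so fast queries with subcubic space are not ruled out.

\paragraph{Implementation.}
Our results are worst-case bounds, and we have not run experiments. The elementary
version of the algorithm consists of linear scans, and its boxes can be processed
independently. Whether it can exploit sparsity as well as the vineyard algorithm
does is a question for future work.

\end{document}
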